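# Counting curves with prescribed multiplicities in every genus and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a genus and finitely many local conditions on a curve in $\mathbb P^r$, such as multiplicities at given points, contacts with given subvarieties, or singularities. We prove that the actual numbers of curves satisfying these conditions are given, in all large degrees, by a single finite formula in the descendant Gromov-Witten invariants of $\mathbb P^r$. The formula comes from an identity of cycle classes on the spaces of stable maps. It applies in particular to the counting problems for which the Gromov-Witten invariants of blow-ups give the wrong answer.

---

Gathmann [Ga] computed the genus zero Gromov-Witten invariants of point blow-ups in order to count rational curves with prescribed multiplicities. He showed that they do this for one point in $\mathbb P^r$ and, with some restrictions, for up to four points in $\mathbb P^3$. Göttsche and Pandharipande [GP] treated the plane. Gathmann also found that the method breaks down for two points in $\mathbb P^4$, where multiple covers of the line joining them contribute fractions to the invariants.

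The computational half of this programme has been completed in genus zero by Iritani [I], for arbitrary smooth centres. The enumerative half has a different difficulty. With many points, with subvarieties in place of points, or in higher genus, one does not even have a list of the degenerate curves that contribute. We will show that no such list is needed to prove that a finite formula exists.

A *local condition* $Z$ is any algebraic condition on finitely many jets of a map $f:C\to\mathbb P^r$ at distinct marked points (see definition 1.2). Let $N_d(Z;a_2,\dots,a_r)$ be the number of maps of degree $d$ from *smooth* curves of genus $g$ that satisfy $Z$ and meet $a_k$ generic linear subspaces of codimension $k$, for each $k\ge2$. We collect these numbers, for large $d$, in the series
$$\mathcal N_{g,Z}=\sum N_d(Z;a_2,\dots,a_r)\;q^d\prod_{k=2}^r\frac{t_k^{a_k}}{a_k!}.$$
With $\mathbf t=\sum_{k\ge 2} t_kH^k$, the *descendant series* of $\mathbb P^r$ of genus $h$ are the series
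$$\sum_{d,a\ge0}\frac{q^d}{a!}\,\big\langle\tau_{b_1}(H^{c_1})\cdots\tau_{b_n}(H^{c_n})\,\tau_0(\mathbf t)^a\big\rangle_{h,d}.$$

**Main theorem.** *For all $r\ge2$, all $g\ge0$ and every local condition $Z$, the series $\mathcal N_{g,Z}$ is a finite sum of terms $p\cdot\Phi_1\cdots\Phi_k$. Here $p\in\mathbb Q[q,t_2,\dots,t_r]$, and the $\Phi_i$ are descendant series of $\mathbb P^r$ whose genera add up to at most $g$.*

This is theorem 5.2, and the underlying identity of cycle classes is theorem 4.1. There is no smoothness or general position assumption on $Z$. The theorem thus covers:

- curves with given multiplicities at any number of points, which is the problem of [Ga];
- curves meeting given subvarieties several times, or touching them to given orders;
- curves with prescribed cusps, tacnodes, multiple points or flexes;
- any combination of these.

As a consequence, each of these counting series satisfies an algebraic differential equation (corollary 5.4).

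The theorem is an existence statement. The polynomials $p$ record how curves of bounded degree sit with respect to $Z$, and we have no closed expression for them in general.

Several special cases have been studied before. Vakil [V] counted rational and elliptic curves with contact conditions along one hyperplane. Graber, Kock and Pandharipande [GKP] expressed characteristic numbers through descendants. Zinger developed a topological method for rational curves with prescribed singularities [Z1], and compared actual with virtual counts in genus one [Z2]. For that comparison in higher genus see the conjecture of Hu and Li [HL], and [CMMP]. In genus zero, Oprea [O] showed that every cycle class on a space of stable maps to $\mathbb P^r$ is tautological, one degree at a time. Our point is that one expression serves for all degrees. In this respect the theorem is a fixed-genus counterpart of the universal formulas for singular curves in linear systems [LT], [R].

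The proof splits a virtual class along the irreducible components of a normal cone, as was done in genus one in [CL2] and [CM]. We do not identify these components. We show that they depend only on the parts of a curve that have small degree, and on finitely many jets of the remaining parts. This resembles the finite-dimensional models for arc spaces in [GK]. The tools are an extension lemma, proved in section 2, and classical Schiffer variations, used in section 3. Section 4 contains an induction on the number of nodes, and section 5 draws the enumerative conclusions. In section 6 we work out two examples, one of which corrects the first non-enumerative row of Gathmann's table for $\mathbb P^4$.

## 1. Preliminaries

We work over $\mathbb C$ and fix $r\ge2$. Chow groups of stacks are those of [Kr], with rational coefficients. We write $\overline M_{g,n}(d)$ for the stack of stable maps to $\mathbb P^r$, and $M_{g,n}(d)$ for the open part where the curve is smooth. A map is written as $(C,L,s)$ with $L=f^*\mathcal O(1)$ and $s\in H^0(C,L)^{r+1}$. The sum of the marked points is denoted by $D$, and any universal curve by $\pi$. Every coherent sheaf on a stack that is projective over a product of spaces $\overline M_{g,n}(d)$ is a quotient of a vector bundle (see [GrP], appendix A).

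Let $\ell\ge2$ and $R=\mathbb C[z]/(z^\ell)$. Let $J$ be the variety of morphisms $\operatorname{Spec}R\to\mathbb P^r$, and let $\mathfrak J=\mathfrak J_\ell=[J/\operatorname{Aut}R]$. This is an open substack of $[R^{r+1}/G]$, where $G=R^\times\rtimes\operatorname{Aut}R$. Restricting a map to $\ell D$ defines
$$j:\overline M_{g,n}(d)\to\mathfrak J^n .$$
The evaluation classes $H_i$ and the cotangent classes $\psi_i$ are pulled back from $\mathfrak J^n$.

**Lemma 1.1.** *If $d>2g+\ell n$, then $j:M_{g,n}(d)\to\mathfrak J^n$ is smooth and surjective with irreducible fibres.*

*Proof.* On a smooth curve, $L(-\ell D)$ is globally generated and has no $H^1$. Hence $M_{g,n}(d)$ is open in the vector bundle $\pi_*L^{r+1}$ over the smooth irreducible stack of smooth marked curves with a line bundle of degree $d$. This bundle surjects onto $\pi_*(L|_{\ell D})^{r+1}$. As $G$ is smooth and connected, $j$ is smooth and its non-empty fibres are irreducible.

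Among the $s$ with given restriction to $\ell D$, those vanishing at a given point outside $D$ have codimension $r+1$. So the general one has no base point, and $j$ is surjective. $\square$

**Definition 1.2.** A *local condition* is a pure-dimensional locally closed subvariety $Z\subset J^m$ that is invariant under $(\operatorname{Aut}R)^m$, for some $\ell\ge 2$ and $m\ge0$. For $d>2g+\ell m$ we let $M_d(Z)\subset M_{g,m}(d)$ be its inverse image, and $\overline M_d(Z)$ the closure of $M_d(Z)$ in $\overline M_{g,m}(d)$.

By lemma 1.1, $M_d(Z)$ is reduced and has the same codimension as $Z$.

**Virtual pull-backs.** Let $\overline M$ be a finite product of spaces $\overline M_{g_v,n_v}(d_v)$ with $d_v>0$, and let $n=\sum n_v$. We regard its points as triples $(C,L,s)$ with $C$ disconnected. Let $\mathfrak P$ be the smooth stack of the corresponding marked nodal curves with a line bundle.

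The virtual class of $\overline M$ is given by the obstruction theory $R\pi_*L^{r+1}$ relative to $\mathfrak P$ (see [CL1], section 2). Equivalently, it is given by $R\pi_*L(-\ell D)^{r+1}$ relative to $\mathfrak J^n\times_{BG^n}\mathfrak P$. Flat pull-back followed by virtual pull-back [M] therefore defines a bivariant class $j^!$ with $j^![\mathfrak J^n]=[\overline M]^{\rm vir}$.

Let $S$ be projective over a product of spaces of stable maps, and let $Y\subset S\times\mathfrak J^n$ be an integral closed substack. Put
$$X=Y\times_{\mathfrak J^n}\overline M\subset S\times\overline M,\qquad \mathrm{Ob}=R^1\pi_*L(-\ell D)^{r+1}.$$
For any vector bundle $E$ on $X$ with a surjection to $\mathrm{Ob}$, the relative intrinsic normal cone gives a cone $\mathfrak C\subset E$, and
$$j^![Y]=0_E^![\mathfrak C]$$
(see [BF] and [Be], section 2). Every irreducible component of $\mathfrak C$ is the inverse image of a set of pairs $(x,\omega)$ with $x\in X$ and $\omega\in \mathrm{Ob}|_x$. These sets and their multiplicities do not depend on $E$.

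**Charts.** We need the following local description of $\mathfrak C$ near a point $x$ with map $(C,L,s)$. Choose a reduced divisor $A$ of smooth unmarked points with $H^1(C,L(A-\ell D))=0$, and one more smooth unmarked point $p$. Let $\mathfrak B$ be the stack, smooth over $\mathfrak P$, that classifies in addition:

- the points of $A$ and the point $p$;
- a coordinate on each component of $\ell D$;
- trivializations of $L|_{\ell D}$ and of $L(A)|_A$.

Let $B$ be a small affine scheme, smooth over $\mathfrak B$, with a point $b$ over our curve. Let $\mathbb V$ be the total space of the vector bundle $\pi_*L(A)^{r+1}$ on $B$. Taking jets along $\ell D$ and polar parts along $A$ gives morphisms
$$\lambda:\mathbb V\to(R^{r+1})^n,\qquad\varphi:\mathbb V\to\mathbb C^a,\qquad a=(r+1)\deg A .$$
Let $\tilde Y\subset S\times(R^{r+1})^n$ be the $G^n$-torsor over $Y$, and put $\mathbb W=\tilde Y\times_{(R^{r+1})^n}\mathbb V$. Near our point, the zero locus of $\varphi$ in $\mathbb W$ is smooth over $X$. Its normal cone, embedded in $\mathbb W\times\mathbb C^a$, is the cone $\mathfrak C$ for the connecting homomorphism $\mathbb C^a\to\mathrm{Ob}$.

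**Universal families.** From now on $g$ and $m$ are fixed. A *weighted graph* $\Gamma$ is a connected dual graph of genus $g$ with $m$ legs, whose vertices are divided into *light* and *heavy* ones. A light vertex carries a degree $d_v\ge0$, and a heavy vertex carries a bound $N_v\ge1$. We write $g_v$ and $n_v$ for the genus and valence of $v$. A vector $\mathbf d$ of degrees is *admissible* if it has the given values at the light vertices and satisfies $d_v\ge N_v$ at the heavy ones.

Let $\overline M^{\,\rm light}_\Gamma$ be the stack of collections of stable maps, one for each light vertex, that match along the edges joining light vertices. It does not depend on $\mathbf d$. Let $\overline M^{\,\rm heavy}_{\mathbf d}$ be the product of the $\overline M_{g_v,n_v}(d_v)$ over the heavy vertices. Let $\Delta$ be the product of diagonals of $\mathbb P^r$ that imposes the matching along the remaining edges. All gluing maps to $\overline M_{g,m}(d)$ are called $\xi$.

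**Definition 1.3.** A sequence of classes $\alpha_d\in A_*(\overline M_{g,m}(d))$ is *universal* if it is a finite linear combination of sequences
$$\sum_{\mathbf d\text{ admissible},\ |\mathbf d|=d}\xi_*\Big(\mu\cap\Delta^!\big(\alpha\times[\overline M^{\,\rm heavy}_{\mathbf d}]^{\rm vir}\big)\Big).$$
Here $\Gamma$ is a weighted graph, $\alpha\in A_*(\overline M^{\,\rm light}_\Gamma)$, and $\mu$ is a monomial in the classes $H_i,\psi_i$ at the heavy vertices. None of these depends on $d$.

## 2. An extension lemma

A section of a line bundle on a nodal curve need not extend to nearby curves. We show that it does extend if it lives on a component of large degree and vanishes to high order at the special points. It is essential that the order required does not grow with the degree.

**Lemma 2.1.** *Fix $\ell$ and the dual graph of a marked nodal curve, possibly disconnected. Divide its vertices into light and heavy ones, and fix degrees for the light ones. Then there are integers $N$ and $\ell'\ge\ell$ with the following property.*

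*Let $\mathcal C\to B$ be a family of marked nodal curves with a line bundle $L$. Assume that the fibre $C$ over $b\in B$ has the given graph, and that $L$ has the given degrees on the light components and degree at least $N$ on the heavy ones. Let $C_w$ be the normalization of a heavy component, and $D_w$ the sum of its special points. Then every section of $L(-\ell'D_w)$ on $C_w$, extended by zero to $C$, lifts to a section of $L(-\ell D)$ over an étale neighbourhood of $b$.*

*Proof.* Replace $B$ by its henselization at $b$, and put $M=L(-\ell D)$. Call a section of $\mathcal C\to B$ *free* if it passes through a non-special point of a heavy component of $C$.

*Step 1.* Consider triples $(C,M_0,p)$ of the following kind. The curve $C$ has the given graph, and $p$ is a non-special point of a heavy component. The line bundle $M_0$ has degree zero on the heavy components, and on the light ones it has either the degrees of $M$ or degree zero throughout.

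These triples lie in a noetherian open substack of the stack of all nodal curves with a line bundle and a smooth point. On this substack the chain of surjections of coherent sheaves
$$R^1\pi_*M_0\to R^1\pi_*M_0(p)\to R^1\pi_*M_0(2p)\to\cdots$$
becomes stationary, say from $R^1\pi_*M_0(kp)$ on. The connecting homomorphism $M_0((k+1)p)|_p\to R^1\pi_*M_0(kp)$ then vanishes, and it still vanishes after any base change.

So in our family, for every such $M_0$ and every free section $p$, the bundle $M_0((k+1)p)$ has a section that generates it along $p$. The number $k$ depends only on the fixed data. We set $N=k+\ell\deg D$.

*Step 2.* For a line bundle $M'$ on $\mathcal C$ put
$$Q(M')=\operatorname{coker}\big(H^0(\mathcal C,M')\to H^0(C,M')\big).$$
Assume that $M'$ has the degrees of $M$ on the light components and degree at least $k$ on the heavy ones. Let $p$ be a free section. We can write $M'=M_0(kp+P)$, where $P$ is a sum of free sections disjoint from $p$. By step 1, $M'(p)$ has a section generating it along $p$. This section spans a complement to $H^0(M')$ in $H^0(M'(p))$, both on $\mathcal C$ and on $C$. Hence $Q(M')\to Q(M'(p))$ is an isomorphism.

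We may therefore identify $Q(M(P))$ with $Q=Q(M)$ for all sums $P$ of free sections. Subtracting free sections until all heavy degrees equal $k$, we also see that $\dim Q\le e$ for a constant $e$ depending only on the fixed data.

*Step 3.* Choose a free section $p$ through $C_w$. Step 1 with $M_0=\mathcal O$ gives a function $u$ on $\mathcal C\setminus p$ with a pole of order exactly $k+1$ along $p$. Multiplication by $u$ defines an endomorphism of $Q$, compatible with the identifications of step 2. Let $\chi$ be its characteristic polynomial. The function $\chi(u)$ is not identically zero on $C_w$, and it has at most $(k+1)e$ zeros there.

Put $\ell'=(k+1)e+\ell+1$, and let $\sigma$ be a section as in the statement. Then $\sigma'=\sigma/\chi(u)$ is a rational section of $M$ on $C_w$ that vanishes at all special points. Its extension by zero lies in $H^0(C,M(P))$ for some sum $P$ of free sections. In $Q$ we get $[\sigma]=\chi(u)[\sigma']=0$, which is the assertion. $\square$

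## 3. Components of the normal cone

Fix a weighted graph $\Gamma$, a projective morphism $S\to\overline M^{\,\rm light}_\Gamma$ and an integer $\ell\ge2$ such that
$$N_v>2g_v+\ell n_v\quad\text{for all heavy }v.\tag{1}$$
Let $n$ be the sum of the valences of the heavy vertices. Let
$$T(\Gamma,S,\ell)\subset S\times\mathfrak J_\ell^n$$
be the closed substack where the two halves of every edge have the same image in $\mathbb P^r$. Let $Y\subset T(\Gamma,S,\ell)$ be an integral closed substack. For admissible $\mathbf d$ put
$$X_{\mathbf d}=Y\times_{\mathfrak J^n}\overline M^{\,\rm heavy}_{\mathbf d}.$$
This stack carries the cone $\mathfrak C$ of section 1, and it has a proper gluing map $\xi$ to $\overline M_{g,m}(|\mathbf d|)$. As before, $C$ denotes the disjoint union of the curves at the heavy vertices.

By lemma 1.1, the open part of $X_{\mathbf d}$ where $C$ is smooth is smooth over $Y$. We call its closure $\overline Y_{\mathbf d}$. On this open part $\mathrm{Ob}=0$, so the part of $\mathfrak C$ that meets it contributes exactly $[\overline Y_{\mathbf d}]$ to $j^![Y]$. The purpose of this section is to control the other components.

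Let $\Gamma'$ be obtained from $\Gamma$ by replacing each heavy vertex by a connected graph of the same genus. Declare some of the new vertices light, with fixed degrees, and the others heavy. Let $\mathbf d'$ be a degree vector for $\Gamma'$ that induces an admissible $\mathbf d$.

Let $\overline X'_{\mathbf d'}$ be the stack of points of $X_{\mathbf d}$ together with a decomposition of $C$ according to $\Gamma'$. Let $X'_{\mathbf d'}$ be the open part where the curves at the new vertices are smooth. A component of $\mathfrak C$ has *type* $(\Gamma',\mathbf d')$ if its generic point lies over the image of $X'_{\mathbf d'}$.

Let $C^l\subset C$ be the union of the curves at the new light vertices. The sheaf
$$\mathrm{Ob}^l=R^1\pi_*\big(L(-\ell D)|_{C^l}\big)^{r+1}$$
is defined on $S'=S\times_{\overline M^{\,\rm light}_\Gamma}\overline M^{\,\rm light}_{\Gamma'}$. We fix a vector bundle $F$ on $S'$ that surjects onto it. The restriction $\mathrm{Ob}\to\mathrm{Ob}^l$ is surjective on $\overline X'_{\mathbf d'}$. It is an isomorphism on $X'_{\mathbf d'}$ once the heavy degrees are large. The components of type $(\Gamma',\mathbf d')$, with their multiplicities, then define a cycle $\mathcal Z_{\mathbf d'}$ on the total space of $F$ over $X'_{\mathbf d'}$.

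For $\ell'\ge\ell$ there is a natural map $T(\Gamma',S',\ell')\to T(\Gamma,S,\ell)$. Let $T'$ be the part of the inverse image of $Y$ where the curves at the new light vertices are smooth. By lemma 1.1, the morphism
$$\tau:X'_{\mathbf d'}\to T'$$
is smooth and surjective with irreducible fibres if the heavy degrees are large.

**Proposition 3.1.** *There are integers $\ell'$ and $N$, and a cycle $Y'$ on the total space of $F$ over $T'$, such that $\mathcal Z_{\mathbf d'}=\tau^*Y'$ whenever all heavy degrees in $\mathbf d'$ are at least $N$.*

*Proof.* Take $\ell'$ and $N$ from lemma 2.1. Increase $N$ so that it exceeds all $N_v$ and all numbers $2g_w+\ell'n_w$ for the heavy vertices $w$ of $\Gamma'$.

Let $x\in X'_{\mathbf d'}$ have the map $(C,L,s)$, and let $w$ be a heavy vertex of $\Gamma'$. We use a chart as in section 1, with $A\subset C^l$ and $p\in C_w$. This choice of $A$ is possible because $L$ has large degree on the other components. We shrink $B$ in the étale topology whenever necessary.

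*Step 1: vector fields.* Consider a first order deformation of the map on $C_w$ together with a trivialization of its restriction to $\ell'D_w$. As $w$ varies, these deformations span the tangent space to the fibre of $\tau$. We claim that each of them is the value at $x$ of a vector field on $\mathbb V$ that annihilates $\lambda$ and $\varphi$.

The curve $C_w\setminus p$ is affine. So the deformation of the pair $(C_w,L)$ has a trivialization there that extends the given one on $\ell'D_w$. It is thus obtained by regluing a neighbourhood of $p$ by $1+\varepsilon\delta$, where $\delta$ is a first order differential operator on $L$ with a pole of some order $k$ at $p$. The deformed section is $s+\varepsilon\kappa_0$, where
$$\kappa_0\in K^{r+1},\qquad K=H^0\big(C_w,L(kp-\ell'D_w)\big),$$
and $\kappa_0+\delta s$ is regular at $p$.

Extend $\delta$ to a relative operator near the section $p$ over $B$. By lemma 2.1, applied to $L(kp)$, we can lift $K$ to a space of sections of $L(kp-\ell D)$ over $B$. Since $H^1(C_w,L(-\ell'D_w))=0$, the space $K$ surjects onto the polar parts of order at most $k$ at $p$. This holds at $b$, and hence nearby. As $\mathbb V$ is affine, there is a morphism $\kappa:\mathbb V\to K^{r+1}$ with $\kappa(s)=\kappa_0$ such that $\kappa(s')+\delta s'$ is regular along $p$ for all $s'\in\mathbb V$.

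Now reglue the whole family by $1+\varepsilon\delta$, and replace $s'$ by $s'+\varepsilon\kappa(s')$. Keep the divisor $A$, the coordinates and the trivializations. Because $B$ is smooth over $\mathfrak B$, this first order deformation is induced by a vector field $\theta$ on $\mathbb V$. The sections $\kappa(s')$ vanish on $\ell D$ and have no poles along $A$. Hence $\theta$ annihilates $\lambda$ and $\varphi$, as claimed.

*Step 2: each component is an inverse image under $\tau$.* Since $\theta$ annihilates $\lambda$, it defines a vector field on $\mathbb W\times\mathbb C^a$ that is zero in the directions of $\tilde Y$ and $\mathbb C^a$. The cone $\mathfrak C$ is the fibre at $t=0$ of the closure of
$$\{\varphi=t\omega\}\subset\mathbb W\times\mathbb C^a\times\mathbb C^*,$$
where $\omega$ is the coordinate on $\mathbb C^a$. Since $\theta$ annihilates $\varphi$, it preserves the ideal of $\mathfrak C$. In characteristic zero a derivation that preserves an ideal also preserves its minimal primes [S]. So $\theta$ is tangent to every irreducible component of $\mathfrak C$.

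The value of $\theta$ at $x$ changes neither $C^l$, nor the map on $C^l$, nor the data along $A$. It therefore leaves the image of $\omega$ in $\mathrm{Ob}^l$ unchanged.

Let $\mathcal Z$ be a component of $\mathcal Z_{\mathbf d'}$. Let $U$ be a dense open part of the reduced closure of its image in $T'$, chosen so that $\mathrm{Ob}^l|_U$ is locally free. Over $U$, the component $\mathcal Z$ is the inverse image of a subvariety of the vector bundle $\mathrm{Ob}^l|_{\tau^{-1}U}$. We have just shown that, at a general point, the tangent space of this subvariety contains all directions along the fibres of
$$\mathrm{Ob}^l|_{\tau^{-1}U}\to\mathrm{Ob}^l|_U .$$
These fibres are smooth and irreducible. By generic smoothness, applied on a smooth atlas of the target, the subvariety is the inverse image of the closure of its image. Hence $\mathcal Z_{\mathbf d'}=\tau^*Y'(\mathbf d')$ for a unique cycle $Y'(\mathbf d')$.

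*Step 3: independence of the degrees.* It is enough to compare $\mathbf d'$ with the vector $\mathbf d'^+$ obtained by raising $d'_w$ by one. Choose a section $\sigma$ of $L(p-\ell'D_w)$ on $C_w$ that generates this bundle at $p$. By lemma 2.1 it lifts to a section of $L(p-\ell D)$ over $B$. Then
$$\pi_*L(A+p)=\pi_*L(A)\oplus\mathcal O_B\,\sigma .$$

The operation $L\mapsto L(p)$ is an isomorphism between the stacks $\mathfrak B$ for the two degrees, so $B$ serves as a chart for both. In the new chart $\mathbb V$ is replaced by $\mathbb V\times\mathbb C^{r+1}$, and $\lambda$ and $\varphi$ are pulled back from the first factor. So the new cone is $\mathfrak C\times\mathbb C^{r+1}$. A component through our point has the type of $\Gamma'$ exactly when it lies over the locus in $B$ where no node is smoothed. This locus is the same in both charts.

For general $c\in\mathbb C^{r+1}$ the section $s+c\sigma$ has no base point. It defines a point $x^+\in X'_{\mathbf d'^+}$ with the same image in $T'$ as $x$. The maps $\mathbb C^a\to\mathrm{Ob}^l$ agree at $x$ and $x^+$. Consequently, a vector of $F$ lies on a component of $\mathcal Z_{\mathbf d'}$ of given multiplicity over $x$ if and only if it lies on a component of $\mathcal Z_{\mathbf d'^+}$ of that multiplicity over $x^+$. As $\tau$ is surjective, we conclude that $Y'(\mathbf d')=Y'(\mathbf d'^+)$. $\square$

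## 4. Calculation of the classes

We can now prove the main result on the level of cycles.

**Theorem 4.1.** *For every genus $g$ and every local condition $Z\subset J^m$ there is a universal sequence $(\alpha_d)$ such that*
$$[\overline M_d(Z)]=\alpha_d\quad\text{in }A_*(\overline M_{g,m}(d))\qquad\text{for all }d>2g+\ell m.$$

Two elementary lemmas will keep the recursion finite.

**Lemma 4.2.** *The locus of maps in $\overline M_{g,m}(d)$ whose curve has at least $k$ nodes has dimension at most $\operatorname{vdim}\overline M_{g,m}(d)+(r+1)g-k$.*

*Proof.* The pairs $(C,L)$ with at least $k$ nodes form a stack of dimension at most $4g-4+m-k$. A globally generated $L$ has a section with finitely many zeros, so $h^1(L)\le g$ and $h^0(L)\le d+1$. The claim follows, since the virtual dimension is $4g-4+m+(r+1)(d+1-g)$. $\square$

Let $V$ be a finite set. A *box* in $\mathbb N^V$ is a set
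$$\{\mathbf d:\ \mathbf d|_I=\mathbf a,\ \ d_w\ge N_w\text{ for }w\notin I\},\qquad I\subset V,\ \mathbf a\in\mathbb N^I.$$

**Lemma 4.3.** *Let a number $N(I,\mathbf a)$ be given for every $I$ and $\mathbf a$. Then $\mathbb N^V$ is a finite disjoint union of boxes, each of which satisfies $N_w\ge N(I,\mathbf a)$ for all $w\notin I$.*

*Proof.* We show that every box is such a union, by induction on the size of $V\setminus I$. Raising one bound $N_w$ by one splits off a box with one more fixed coordinate. After finitely many such steps the bounds are large enough, and the induction hypothesis applies to the boxes that were split off. $\square$

*Proof of theorem 4.1.* Call a sequence of classes *standard* if it has the form
$$\sum_{\mathbf d\text{ admissible},\ |\mathbf d|=d}\xi_*\big(\gamma\cap[\overline Y_{\mathbf d}]\big).\tag{2}$$
Here $\Gamma,S,\ell,Y$ are as in section 3, subject to (1), and $\gamma$ is a homogeneous polynomial in Chern classes of vector bundles on $S$. By lemma 1.1, the class (2) has dimension $\operatorname{vdim}\overline M_{g,m}(d)-c$ for an integer $c$ that does not depend on $d$.

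The sequence $[\overline M_d(Z)]$ is a sum of standard sequences: take for $\Gamma$ a single heavy vertex, and for $Y$ the components of the closure of $Z$. So it suffices to show that every standard sequence is universal.

We fix $c$ and use descending induction on the number of edges of $\Gamma$. If there are more than $c+(r+1)g$ edges, then (2) vanishes by lemma 4.2. In general we have
$$[\overline Y_{\mathbf d}]=j^![Y]-\sum_{\mathfrak C_i}m_i\,0^!_E[\mathfrak C_i].\tag{3}$$
The sum runs over the components $\mathfrak C_i$ of $\mathfrak C$ that lie over the locus where $C$ is singular, and $m_i$ are their multiplicities. We insert (3) into (2) and treat the two parts separately.

*The virtual term.* The stack $T=T(\Gamma,S,\ell)$ is built from $S$ in three stages. First one chooses a point of $\mathbb P^r$ for each leg at a heavy vertex and each edge with two heavy ends. Then one chooses the higher coefficients of the jets, which gives a tower of affine bundles. Finally one divides by $(\operatorname{Aut}R)^n$, which is an extension of a torus by a unipotent group.

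Hence $A_*(T)$ is spanned by the classes $\mu\cap\alpha_T$, where $\mu$ is a monomial in the $H_i$ and $\psi_i$, and $\alpha_T$ is the flat pull-back of a class $\alpha\in A_*(S)$. Moreover $\alpha_T=\Delta^!(\alpha\times[\mathfrak J^n])$. Since $j^!$ commutes with $\Delta^!$ and with Chern classes,
$$j^!(\mu\cap\alpha_T)=\mu\cap\Delta^!\big(\alpha\times[\overline M^{\,\rm heavy}_{\mathbf d}]^{\rm vir}\big).$$
Write $\gamma\cap[Y]$ as a combination of classes $\mu\cap\alpha_T$. This does not involve $\mathbf d$. After pushing $\alpha$ forward to $\overline M^{\,\rm light}_\Gamma$, we see that the first term of (3) gives a universal sequence.

*The other terms.* Sort the components $\mathfrak C_i$ by the graph $\Gamma'$ of their generic point. This graph has more edges than $\Gamma$. If it has more than $c+(r+1)g$ edges, the contribution to (2) vanishes by lemma 4.2. So only finitely many graphs $\Gamma'$ matter, and we fix one of them.

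The union of the $X'_{\mathbf d'}$ over all degree vectors covers the corresponding stratum of $X_{\mathbf d}$ with degree $|\operatorname{Aut}(\Gamma'/\Gamma)|$. Up to this constant factor, we may therefore compute on the $\overline X'_{\mathbf d'}$ and sum over $\mathbf d'$.

Apply lemma 4.3 to the set of new vertices, taking for $N(I,\mathbf a)$ the bound from the proof of proposition 3.1. Each of the resulting finitely many boxes makes $\Gamma'$ a weighted graph that satisfies (1) for the corresponding $\ell'$. Since the new bounds exceed all $N_v$, either every vector in a box induces an admissible $\mathbf d$, or none does. Fix a box of the first kind.

On $\overline X'_{\mathbf d'}$ choose a vector bundle $E'$ that surjects onto $E\times_{\mathrm{Ob}^l}F$. Both maps $E'\to E$ and $E'\to F$ are surjective. Over $X'_{\mathbf d'}$, the cycle of components of type $(\Gamma',\mathbf d')$ in $E$ and the cycle $\mathcal Z_{\mathbf d'}$ in $F$ have the same pull-back to $E'$. The same is then true of their closures over $\overline X'_{\mathbf d'}$. So the contribution of these components is $0_F^![\overline{\mathcal Z}_{\mathbf d'}]$.

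By [F], proposition 3.3, this class is obtained by taking the closure of $\mathcal Z_{\mathbf d'}$ in $\mathbb P(F\oplus\mathcal O)$, applying the top Chern class of the universal quotient bundle, and pushing forward. By proposition 3.1 we have $\mathcal Z_{\mathbf d'}=\tau^*Y'$ with one cycle $Y'$ for the whole box.

The contribution of the box to (2) is therefore a linear combination of standard sequences. Their data are $\Gamma'$, the projective bundle $\mathbb P(F\oplus\mathcal O)$ over $S'$, the integer $\ell'$, and the closures of the components of $Y'$. They have the same $c$ and more edges, so they are universal by induction. $\square$

## 5. Enumerative significance

Let $d>2g+\ell m$, and let $V_1,\dots,V_a$ be generic linear subspaces of $\mathbb P^r$, of which $a_k$ have codimension $k\ge2$. Assume that $\sum(k-1)a_k=\dim M_d(Z)$. We define $N_d(Z;a_2,\dots,a_r)$ to be the number of maps in $M_d(Z)$ together with points $y_1,\dots,y_a\in C$ such that $f(y_i)\in V_i$. Each is counted with the inverse of the order of its automorphism group. If the dimensions do not match, we set the number equal to zero.

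Put $\mathcal H_k=\pi_*f^*H^k$ and $\mathcal H=\sum_{k\ge2}t_k\mathcal H_k$.

**Lemma 5.1.** *These numbers are finite, and*
$$\mathcal N_{g,Z}=\sum_{d>2g+\ell m}q^d\int_{\overline M_d(Z)}e^{\mathcal H}.$$

*Proof.* The $a$-fold fibre product of the universal curve over $\overline M_d(Z)$ is reduced and pure-dimensional, and the part over $M_d(Z)$ is dense in it. By Kleiman's transversality theorem, the inverse image of $V_1\times\dots\times V_a$ is finite and reduced, and it lies in any prescribed dense open subset. Its degree is $\int\prod\mathcal H_k^{a_k}$. $\square$

**Theorem 5.2.** *The series $\mathcal N_{g,Z}$ is a finite sum of terms $p\cdot\Phi_1\cdots\Phi_k$, where $p\in\mathbb Q[q,t_2,\dots,t_r]$ and the $\Phi_i$ are descendant series of $\mathbb P^r$ whose genera add up to at most $g$.*

*Proof.* In all series considered here, the coefficient of each $q^d$ is a polynomial in the $t_k$ for dimension reasons. So we may ignore finitely many degrees. By theorem 4.1 and lemma 5.1, it suffices to integrate $e^{\mathcal H}$ over one of the sequences in definition 1.3.

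The pull-back of $\mathcal H$ under $\xi$ is the sum of the classes $\mathcal H$ of the vertices. Insert the Künneth decomposition of $\Delta$. The generating series then becomes a finite sum of products. In each product the light vertices contribute a polynomial in $q$ and the $t_k$. A heavy vertex $v$ contributes a series
$$\sum_{d\ge N_v}q^d\int_{[\overline M_{g_v,n_v}(d)]^{\rm vir}}\mu_v\,e^{\mathcal H}\tag{4}$$
with a monomial $\mu_v$. The genera of the heavy vertices add up to at most $g$.

It remains to compare (4) with descendants. By the comparison of cotangent classes under forgetful maps, the coefficient of $q^d$, for $d>0$, in the descendant series of $\prod\tau_{b_i}(H^{c_i})$ is
$$\int_{[\overline M_{g_v,n_v}(d)]^{\rm vir}}e^{\mathcal H}\prod_i\Big(\sum_{k=0}^{b_i}\psi_i^{b_i-k}H_i^{c_i}\,\frac{\mathrm{ev}_i^*\mathbf t^k}{k!}\Big).$$
This relation is unitriangular in the exponents $b_i$. So (4) is a $\mathbb Q[t_2,\dots,t_r]$-linear combination of descendant series of genus $g_v$, up to a polynomial. $\square$

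We spell out the case that motivated [Ga].

**Corollary 5.3.** *Let $P_1,\dots,P_s\in\mathbb P^r$ be any distinct points, and let $m_1,\dots,m_s\ge1$. For large $d$, consider the irreducible curves of degree $d$ and geometric genus $g$ that have multiplicity $m_i$ at $P_i$ and meet the appropriate number of generic linear subspaces. Count each curve once for every choice of intersection points with these subspaces. The generating series of these numbers has the form stated in theorem 5.2.*

*Proof.* Let $Z$ require $m_i$ distinct marked points to map to $P_i$, for each $i$. We apply lemma 1.1 with more marked points and longer jets.

A further preimage of some $P_i$ is a condition of codimension $r-1>0$. The maps together with two further points having the same image form a family of dimension at most $\dim M_d(Z)$. So the general map in each component of $M_d(Z)$ is birational onto its image.

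Having $k$ branches at $P_i$ with multiplicities adding up to $m_i$ is a condition of codimension $rm_i-k$ on unmarked maps. This is smallest exactly when $k=m_i$, that is, when all branches are smooth.

By Kleiman's theorem, $N_d(Z;a_2,\dots,a_r)$ is therefore $\prod m_i!$ times the number in the statement. $\square$

**Corollary 5.4.** *The series $\mathcal N_{g,Z}$ and all its partial derivatives generate a field of finite transcendence degree over $\mathbb C$. In particular, $\mathcal N_{g,Z}$ satisfies an algebraic differential equation in $q$.*

*Proof.* By theorem 5.2 it is enough to prove this for the descendant series, where it follows from known results.

The Frobenius manifold of $\mathbb P^r$ is generically semisimple. Its canonical coordinates and its transition matrix to the normalized idempotents satisfy a closed rational system of first order differential equations [Du]. So they generate a differential field of finite transcendence degree. By the formula of Givental and Teleman [Gi], [T], this field contains all ancestor correlators.

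A descendant series with $2h-2+n>0$ is a finite combination of ancestor correlators and coefficients of the fundamental solution of the quantum differential equation [KM]. These coefficients, and the remaining descendant series, arise by finitely many integrations. Each integration raises the transcendence degree by at most one. $\square$

## 6. Examples

Both examples have genus zero. They show how light vertices of positive degree arise.

**Example 6.1.** *Hyperosculation points.*

Let $m=1$ and $\ell=r+1$, and let $Z$ be the vanishing locus of the Wronskian of $s$ at the marked point. The Wronskian is a section of a line bundle of class $(r+1)H_1+\binom{r+1}2\psi_1$.

Let $D_e$ be the boundary divisor where the marked point lies on a component of degree $e\ge1$. Take a coordinate $y$ on this component with the node at infinity, and a smoothing parameter $\varepsilon$. Near a general point of $D_e$ we have
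$$s=\sum_{i\le e}a_iy^i+\sum_{i>e}\varepsilon^{\,i-e}a_iy^i$$
with general vectors $a_i$. The Wronskian thus vanishes to order $\binom{r+1-e}2$ if $e<r$, and it does not vanish otherwise. For large $d$, theorem 4.1 reads
$$[\overline M_d(Z)]=(r+1)H_1+\binom{r+1}2\psi_1-\sum_{e=1}^{r-1}\binom{r+1-e}2D_e .$$

**Example 6.2.** *Two double points in $\mathbb P^4$.*

Let $\tilde X$ be the blow-up of $\mathbb P^4$ at two points, with exceptional divisors $E_1,E_2$. In the notation of [Ga], let $\beta=dH'-2E_1'-2E_2'$ with $d\ge3$. Let $\mathcal T$ be a collection of generic linear subspaces of codimension at least two that imposes $v=-K_{\tilde X}\cdot\beta+1$ conditions. We claim that the number of irreducible rational curves of class $\beta$ meeting them is
$$I^{\tilde X}_\beta(\mathcal T)-\tfrac14\,I^{\mathbb P^4}_{d-2}(\mathcal T\otimes H^3).\tag{5}$$

Let $\Lambda$ be the strict transform of the line through the two points. Call a non-contracted component of a stable map *moving* if it is not mapped into $E_1\cup\Lambda\cup E_2$. In toric coordinates one sees that moving components are free, and that meeting $\Lambda$ imposes at least two conditions on them. The stabilizer of the two points acts transitively on the complement of $E_1\cup\Lambda\cup E_2$ and on each $E_i\setminus\Lambda$. So it also costs at least two conditions for two moving components to meet outside $\Lambda$.

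Suppose that a stable map meeting $\mathcal T$ has $a$ moving components. Suppose they form $b$ connected groups when joined only at points outside $\Lambda$, and that the other components have total class $k\Lambda+e_1E'_1+e_2E'_2$. The moving components then depend on at most
$$v-1+k-3(e_1+e_2)+b-(a-b)$$
parameters, less two for each group that must meet $\Lambda$. At least $v$ parameters are needed.

- If $k=e_1=e_2=0$ and $b=1$, this forces $a=1$. These are the curves we want, and each counts once.
- In all other cases, every group meets $\Lambda$ or some $E_i$ with $e_i>0$. At most $2-k+e_i$ groups meet $E_i$. If some $e_i>0$, the number of parameters is therefore at most $v-1+k+\sum_{e_i>0}(2-k-2e_i)<v$.
- If $e_1=e_2=0$, then $k\le2$, and the number of parameters is at most $v-1+k-a$. This forces $k=2$ and $a=1$.

The extra maps thus consist of a curve of degree $d-2$ meeting $\Lambda$ and a degree two map to $\Lambda$. There are $I^{\mathbb P^4}_{d-2}(\mathcal T\otimes H^3)$ such curves, and none is tangent to $\Lambda$. For each of them the maps form a fibre of the evaluation $\overline M_{0,1}(\mathbb P^1,2)\to\mathbb P^1$.

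The normal bundle of $\Lambda$ is $\mathcal O(-1)^3$, so the obstructions for a fixed domain form the bundle $R^1\pi_*f^*\mathcal O(-1)^3$. If $x$ is the node, then $f^*\mathcal O(-1)(x)$ has no sections on the double cover. Hence smoothing the node maps isomorphically onto the summand given by the normal direction of the moving curve. The obstruction bundle is therefore $R^1\pi_*f^*\mathcal O(-1)^2$. By the divisor axiom and the multiple cover formula ([Ga], example 8.5), its Euler number is $2\cdot2^{-3}=\frac14$. This proves (5).

For $d=3,4,5$ the table in [Ga], example 8.4, gives the invariants $\frac14,0,\frac54$. The corresponding numbers of lines, conics and cubics in $\mathbb P^4$ are $1,0,5$. So (5) gives zero in all three cases. This is correct, since a curve of degree at most five with two double points lies in a hyperplane, and in a plane if its degree is four, while no irreducible cubic has two double points.

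## References

[Be] K. Behrend, *Donaldson-Thomas type invariants via microlocal geometry*, Ann. of Math. 170 (2009).

[BF] K. Behrend, B. Fantechi, *The intrinsic normal cone*, Invent. Math. 128 (1997).

[CL1] H.-L. Chang, J. Li, *Gromov-Witten invariants of stable maps with fields*, Int. Math. Res. Not. (2012).

[CL2] H.-L. Chang, J. Li, *An algebraic proof of the hyperplane property of the genus one GW-invariants of quintics*, J. Differential Geom. 100 (2015).

[CM] T. Coates, C. Manolache, *A splitting of the virtual class for genus one stable maps*, preprint (2018).

[CMMP] A. Cobos Rabano, E. Mann, C. Manolache, R. Picciotto, *Desingularizations of sheaves and higher genus reduced invariants*, preprint (2023).

[Du] B. Dubrovin, *Geometry of 2D topological field theories*, Lecture Notes in Math. 1620 (1996).

[F] W. Fulton, *Intersection theory*, Springer (1984).

[Ga] A. Gathmann, *Gromov-Witten invariants of blow-ups*, J. Algebraic Geom. 10 (2001), math/9804043.

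[Gi] A. Givental, *Gromov-Witten invariants and quantization of quadratic Hamiltonians*, Mosc. Math. J. 1 (2001).

[GK] M. Grinberg, D. Kazhdan, *Versal deformations of formal arcs*, Geom. Funct. Anal. 10 (2000).

[GKP] T. Graber, J. Kock, R. Pandharipande, *Descendant invariants and characteristic numbers*, Amer. J. Math. 124 (2002).

[GP] L. Göttsche, R. Pandharipande, *The quantum cohomology of blow-ups of $\mathbb P^2$ and enumerative geometry*, J. Differential Geom. 48 (1998).

[GrP] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).

[HL] Y. Hu, J. Li, *Derived resolution property for stacks, Euler classes and applications*, Math. Res. Lett. 18 (2011).

[I] H. Iritani, *Quantum cohomology of blowups*, arXiv:2307.13555.

[KM] M. Kontsevich, Yu. Manin, *Relations between the correlators of the topological sigma-model coupled to gravity*, Comm. Math. Phys. 196 (1998).

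[Kr] A. Kresch, *Cycle groups for Artin stacks*, Invent. Math. 138 (1999).

[LT] J. Li, Y.-J. Tzeng, *Universal polynomials for singular curves on surfaces*, Compos. Math. 150 (2014).

[M] C. Manolache, *Virtual pull-backs*, J. Algebraic Geom. 21 (2012).

[O] D. Oprea, *Tautological classes on the moduli spaces of stable maps to $\mathbb P^r$ via torus actions*, Adv. Math. 207 (2006).

[R] J. V. Rennemo, *Universal polynomials for tautological integrals on Hilbert schemes*, Geom. Topol. 21 (2017).

[S] A. Seidenberg, *Differential ideals in rings of finitely generated type*, Amer. J. Math. 89 (1967).

[T] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012).

[V] R. Vakil, *The enumerative geometry of rational and elliptic curves in projective space*, J. Reine Angew. Math. 529 (2000).

[Z1] A. Zinger, *Counting rational curves of arbitrary shape in projective spaces*, Geom. Topol. 9 (2005).

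[Z2] A. Zinger, *Standard versus reduced genus-one Gromov-Witten invariants*, Geom. Topol. 12 (2008).
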